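# Language Emptiness of Continuous-Time Parametric Timed Automata with Real-Valued Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beneš, Bezděk, Larsen and Srba proved that reachability and safety are decidable for continuous-time parametric timed automata with one parametric clock, provided that all parameters are integers. We determine exactly how far this hypothesis can be relaxed. With rational or real parameters, both problems are undecidable for one parametric clock, two further clocks and one parameter. They are also undecidable for one parametric clock, one further clock and two parameters. In contrast, both are decidable for two clocks and one real parameter, even if both clocks are parametric: the valuations with nonempty language are recognised by finite automata that read continued fractions. If only one of the two clocks is parametric, any number of integer parameters may be added. We obtain a complete classification by the numbers of clocks, parametric clocks, integer parameters and real parameters.

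## 1 Introduction

In a parametric timed automaton [2], clocks may be compared with unknown constants, called parameters. A clock that occurs in such a comparison is *parametric*. The *reachability* problem asks for parameter values that make the language nonempty, and the *safety* problem asks for values that make it empty.

For integer parameters, Beneš, Bezděk, Larsen and Srba [6] showed that both problems are decidable in continuous time when one clock is parametric, however many other clocks and parameters there are. They also showed that three parametric clocks and one parameter give undecidability. Integrality cannot simply be dropped from their positive result. By a theorem of Miller [14], one rational parameter makes reachability undecidable with one parametric and three nonparametric clocks. To our knowledge, the cases with one or two nonparametric clocks were open, as was the case of two parametric clocks and one rational parameter.

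We settle these cases. Call a parameter *dense* if it ranges over the rationals or the reals. For both reachability and safety we prove:

1. undecidability for three clocks, one of them parametric, and one dense parameter (Theorem 1);
2. undecidability for two clocks, one of them parametric, and two dense parameters (Theorem 2);
3. decidability for two clocks and one dense parameter, with an effective description of all solutions (Theorem 3).

The resulting classification (Theorem 4) also covers automata that mix integer and dense parameters. Call a pair $(n,m)$ *hard* if $n\ge2$, $m\ge1$ and $n+m\ge4$. The problems are undecidable exactly when one of the two pairs

$$(\#\text{parametric clocks},\ \#\text{parameters}),\qquad(\#\text{clocks},\ \#\text{dense parameters})$$

is hard. Table 1 shows the unmixed cases.

**Table 1.** Decidability (D) and undecidability (U) in continuous time. Our main results are in bold. Citations concern reachability, and † marks a result cited for discrete time.

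| clocks | parametric clocks | one integer parameter | two or more integer | one dense parameter | two or more dense |
|---|---|---|---|---|---|
| 1 | 1 | D [6] | D [6] | D [14] | D [14] |
| 2 | 1 | D [6] | D [6] | **D** | **U** |
| 3 | 1 | D [6] | D [6] | **U** | **U** |
| ≥ 4 | 1 | D [6] | D [6] | U [14] | U [14] |
| 2 | 2 | D [8]† | U [17] | **D** | U, via [17] |
| 3 | 2 | D [8]† | U [17] | **U** | U, via [17] |
| ≥ 4 | 2 | D [8]† | U [17] | U [14] | U [14] |
| ≥ 3 | ≥ 3 | U [6] | U [6] | U [14] | U [14] |

*Related work.* André [3] surveys the area. In discrete time, reachability for two parametric clocks and one parameter was shown decidable by Bundala and Ouaknine [8] and EXPSPACE-complete by Göller and Hilaire [9]. Tan and Wang [17] recently proved it undecidable for two parametric clocks and two integer parameters. The reachability half of Theorem 2 is a reduction from their theorem. Like them, we pack many integers into two parameters with Gödel's remainder encoding. The additional difficulty here is that one clock may not be compared with any parameter.

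Storing data in the phases of periodically reset clocks is standard [2, 6, 14], as is treating the difference of two clocks as a counter [8, 11]. Lemma 5 is related to the corner-point abstraction [5]. It is known that regular properties of Sturmian words translate into regular properties of their directive sequences [4, 7]; see also [12]. Lemma 6 is a version of this principle that also compares points on the circle.

## 2 Definitions

We write $\mathbb N_0$ for the nonnegative integers and $\mathit{fr}(t)=t-\lfloor t\rfloor$. A *guard* is a conjunction of constraints $x\bowtie e$, where $x$ is a clock, $e$ is a parameter or an element of $\mathbb N_0$, and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

**Definition 1.** A *parametric timed automaton* (PTA) consists of finitely many locations, clocks, parameters and transitions, an initial location, and a set of accepting locations. A transition has a source, a target, a guard and a set of clocks to reset.

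Each parameter is declared *integer* or *dense*. A *valuation* $\gamma$ gives integer parameters values in $\mathbb N_0$ and dense parameters values in $\mathbb D$. Here $\mathbb D$ is either $\mathbb Q_{\ge0}$ or $\mathbb R_{\ge0}$, and all our theorems hold for both choices.

A *run* starts in the initial location with all clocks at $0$. It alternates nonnegative real delays, which advance all clocks, with transitions whose guards hold under $\gamma$. We write $L_\gamma(A)\neq\emptyset$ if some finite run of $A$ ends in an accepting location. As in [6], action labels and location invariants are omitted, since they can be removed without affecting emptiness.

**Problem 1 (Reachability).** Given $A$, does some valuation $\gamma$ satisfy $L_\gamma(A)\ne\emptyset$?

**Problem 2 (Safety).** Given $A$, does some valuation $\gamma$ satisfy $L_\gamma(A)=\emptyset$?

The choice of $\mathbb D$ can change the answer. Take a location with the loops "$x=p$, reset $x$" and "$y=1$, reset $y$", and an accepting exit guarded by $x=p\wedge y=0$. The language is nonempty exactly when $p$ is rational. So there are safe real values, but no safe rational value.

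Our constructions use two conventions. First, a run that lets a required equality guard expire gets stuck, and we ignore such runs. Second, a clock $u$ *idles* in a part of an automaton if every location there has a transition "$u=1$, reset $u$", called a *tick*, and all other transitions there carry the guard $u<1$. A tick leaves the location unchanged, except that the location may record its occurrence. An idling clock thus measures time modulo $1$.

## 3 Undecidability for One Parametric Clock

### Three clocks and one parameter

We simulate a deterministic two-counter Minsky machine started with both counters at zero. Halting is undecidable for these machines [15]. So is boundedness of the counters: an unbounded machine does not halt, while a bounded one can be run until it halts or repeats a configuration.

The clocks are $x,y,z$, and only $x$ is compared with the parameter $p$. For $0<p<\frac12$ put

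$$U=\lceil 1/p\rceil,\qquad \delta=Up-1\in[0,p).$$

The idea is that one dense parameter provides two units of measurement, $p$ and $\delta$. A number $d\in[0,1)$ is stored as $x=y=0$, $z=d$, and is manipulated by four gadgets. Case distinctions at the start of a gadget carry the guard $x=0$.

- *Add $p$.* Let $z$ idle. At $x=p$, reset $x$ and $y$. The result is $\mathit{fr}(d+p)$.
- *Add $\delta$.* Let $z$ idle. At $x=p\wedge y<1$, reset $x$ and repeat. At $x=p\wedge y\ge1$, reset $x$ and $y$ and stop. This takes $Up=1+\delta$ time units, so the result is $\mathit{fr}(d+\delta)$.
- *Negate.* If $z=0$, do nothing. Otherwise reset $x$ and $z$ at $z=1$, and record in the location that $y$ and $z$ have exchanged roles. The result is $\mathit{fr}(-d)$. Hence we can also subtract $p$ and $\delta$ modulo $1$.
- *Test.* If $z=0$, then $d=0$. Otherwise reset $x$ and $z$ at $z=1$. Now $y$ reaches $1$ after exactly $d$ time units. In the meantime, reset $x$ whenever $x=p\wedge y<1$. At $y=1\wedge x\le p$, reset $x$ and $y$, which restores $d$. Then $d\in p\mathbb Z$ iff the last transition saw $x=p$. Also, $d<p$ iff it saw $x<p$ and the loop was never used.

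**Lemma 1.** *From a Minsky machine $M$ one can construct a PTA with these clocks and with locations $\ell_{halt},\ell_{err}$ such that:*

*(a) $M$ halts iff $\ell_{halt}$ is reachable for some $p\in\mathbb D$;*

*(b) $M$ is bounded iff $\ell_{err}$ is unreachable for some $p\in\mathbb D$.*

*Proof.* Call $p$ *admissible* if $0<p<\frac12$, $\delta>0$, and $V=p/\delta$ is an integer. For all integers $U\ge3$ and $V\ge2$, the rational number $p=V/(UV-1)$ is admissible with these values of $U$ and $V$.

The automaton first decides admissibility. It waits for two periods of length $p$, checks $0<y<1$, and resets all clocks. Starting from $d=0$, it adds $\delta$ and checks $d\ne0$. It then adds $\delta$ as long as $d<p$. This loop ends with $p\le d<2p$, and $d\in p\mathbb Z$ holds iff $p/\delta$ is an integer. A failed check leads to $\ell_{err}$. Otherwise all clocks are reset and the simulation starts.

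The counter values $(u,v)$ are represented by $d=up+v\delta$, provided that $v<V$ and $d<1$. For such a pair, $u=0$ iff $d<p$, and $v=0$ iff $d\in p\mathbb Z$. A positive counter is decremented by subtracting $p$ or $\delta$. To increment a counter we add $p$ or $\delta$, apply the zero test of that counter, and go to $\ell_{err}$ if the test succeeds.

The test succeeds exactly when the new pair is not representable. For the first counter, $\mathit{fr}(d+p)<p$ iff $d+p\ge1$. For the second, both $d$ and $1=(UV-1)\delta$ are multiples of $\delta$, so $d+\delta\le1$. Hence $\mathit{fr}(d+\delta)\in p\mathbb Z$ iff $v+1=V$ or $d+\delta=1$.

For admissible $p$, the simulation is therefore faithful until $M$ leaves the finite set of representable pairs, at which point it enters $\ell_{err}$. Every finite set of pairs is representable for large $U$ and $V$. Letting $\ell_{halt}$ correspond to the halting instruction gives both claims. ∎

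Making $\ell_{halt}$, respectively $\ell_{err}$, the accepting location yields our first result.

**Theorem 1.** *Reachability and safety are undecidable for PTA with one parametric clock, two nonparametric clocks and one dense parameter.*

### Two clocks and two parameters

We use an intermediate model. A *sign machine* has a nondeterministic finite control, an input $t=(t_1,\dots,t_m)\in\mathbb R^m$, and a real counter $v$ that is initially $0$. Its instructions are $v:=0$, $v:=v\pm t_j$, and tests of the sign of $v$. It *accepts* $t$ if it can reach a final state. It can compare $v$ with any fixed integer linear form in $t$, by subtracting the form, testing, and adding it back. Acceptance is invariant under scaling $t$ by a positive factor.

We need the following result of Tan and Wang [17, Theorem 1]: *reachability is undecidable for PTA with two clocks and two integer parameters in which every transition tests one clock for equality with a constant or a parameter, and resets exactly that clock.*

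**Lemma 2.** *(a) No algorithm distinguishes sign machines that accept some integer vector from those that accept no real vector.*

*(b) No algorithm distinguishes sign machines that accept all real vectors from those that fail to accept some integer vector on which their reachable counter values are bounded.*

*Proof.* The machines we build first check, by repeated subtraction, that $t_1>0$ and that every $t_j$ lies in $t_1\mathbb N_0$. On failure they block in (a) and accept in (b). By scaling, we may then assume that $t_1=1$ and $t\in\mathbb N_0^m$.

(a) Take an automaton as in the theorem of Tan and Wang, let $t_2,t_3$ be its parameters, and store $v=x-y$. Initially and after every transition, one of the clocks is $0$. Thus "$x=b$, reset $x$" amounts to $v:=v-b$ followed by the test $v\le0$. Likewise, "$y=b$, reset $y$" amounts to $v:=v+b$ followed by the test $v\ge0$.

(b) We use J. Robinson's device of defining multiplication from least common multiples [16]. Consider systems of affine equations and equations $t_k=t_j(t_j+1)$. Their solvability in positive integers is undecidable, by the undecidability of Hilbert's tenth problem [13] and the identity

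$$2ab=(a+b)(a+b+1)-a(a+1)-b(b+1).$$

Given such a system, the machine accepts if some unknown is $0$ or some affine equation fails. For each equation $t_k=t_j(t_j+1)$, it also accepts if $t_j$ or $t_j+1$ does not divide $t_k$, or if it finds a smaller positive common multiple. To look for one, it starts from $0$ and adds $t_j$ one or more times, checking $v<t_k$ after each addition. It then subtracts $t_j+1$ until $v\le0$, and accepts if $v=0$.

Since $\operatorname{lcm}(t_j,t_j+1)=t_j(t_j+1)$, the vectors not accepted are exactly the positive multiples of solutions. On each of them the reachable counter values are bounded. ∎

We now simulate a sign machine with clocks $x,y$, where only $x$ is compared with the parameters $p_1,p_2$. A *period* $p_i$ consists of waiting until $x=p_i$ and resetting $x$. Put

$$\lambda=p_1+p_2,\qquad s_j=p_1+(j+1)\lambda\quad(1\le j\le2m).$$

*Stride $j$* is a period $p_1$ followed by $j+1$ repetitions of the periods $p_2,p_1$. It lasts $s_j$ time units. The automaton first uses $y$ to check that $p_1>0$, $p_2>0$ and $s_{2m}<1$, and enters $\ell_{err}$ on failure. From then on, $y$ idles.

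A counter value $v\in[-p_1,p_2)$ is stored as $x=0$, $y=p_1+v\in[0,\lambda)$, with its sign kept in the location. To execute $v:=0$, reset both clocks and perform a period $p_1$.

*Lap $j$* repeats stride $j$ up to and including the first stride in which $y$ ticks. A tick that coincides with the end of a period belongs to that period, because of the guard $y<1$. If the lap starts with $y=\eta$, it ends with $y=\eta'$, where

$$\eta'\in[0,s_j),\qquad \eta'\equiv\eta-1\pmod{s_j}.$$

The period containing the tick reveals the new sign.

- If it is the last period, then $\eta'<p_1$.
- If it is the last but one, then $p_1\le\eta'<\lambda$. Moreover, $\eta'=p_1$ iff $y=0$ at the end of that period.
- Otherwise $\eta'\ge\lambda$, and the automaton enters $\ell_{err}$.

Let $\tau_j\in[-s_j/2,s_j/2)$ satisfy $\tau_j\equiv-1\pmod{s_j}$. As $\eta\in[0,\lambda)$ and $\lambda\le s_j/2$, we have $\eta'\in[0,\lambda)$ iff $\eta+\tau_j\in[0,\lambda)$, and in that case $\eta'=\eta+\tau_j$. So lap $j$ adds $\tau_j$ to the counter, or reports that the sum is out of range.

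We implement $+t_j$ by lap $j$ and $-t_j$ by lap $m+j$. Before starting the simulation, the automaton executes $v:=0$, lap $j$, lap $m+j$ for each $j\le m$, and enters $\ell_{err}$ unless the result is $0$. This ensures $\tau_{m+j}=-\tau_j$.

**Lemma 3.** *For all real $p_1,p_2\ge0$, either the initial checks lead to $\ell_{err}$, or the automaton simulates the sign machine on $(\tau_1,\dots,\tau_m)$, entering $\ell_{err}$ exactly when the counter leaves $[-p_1,p_2)$.*

*For all $t\in\mathbb Z^m$ and $K\ge\max_j|t_j|$, there are an integer $N>0$ and rational $p_1,p_2>K/N$ that pass the checks and give $(\tau_1,\dots,\tau_m)=t/N$.*

*Proof.* The first claim was shown above. For the second, put $t_{m+j}=-t_j$ and choose a multiple $b>K+1$ of $(2m)!$. The numbers

$$n_j=1+(2j+3)b\qquad(1\le j\le 2m)$$

are pairwise coprime. Indeed, a prime dividing $n_j$ and $n_{j'}$ divides $2(j-j')b$, hence $b$, hence $1$. By the Chinese remainder theorem there is $N>n_{2m}$ with $N\equiv-t_j\pmod{n_j}$ for all $j$.

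Set $p_1=(b+1)/N$ and $p_2=(b-1)/N$. Then $s_j=n_j/N<1$ and $\tau_j=t_j/N\in[-p_1,p_2)$, so all checks pass. ∎

**Theorem 2.** *Reachability and safety are undecidable for PTA with one parametric clock, one nonparametric clock and two dense parameters. They are also undecidable for PTA with two clocks, both parametric, and two parameters of any prescribed types.*

*Proof.* For reachability, apply the construction to the machines of Lemma 2(a) and accept in their final states. An accepting run of the automaton yields an accepted real vector. Conversely, an accepting run of the machine on an integer vector is simulated once $K$ is large enough.

For safety, use the machines of Lemma 2(b) and accept in $\ell_{err}$ as well. If the machine accepts every real vector, then every valuation reaches a final state or $\ell_{err}$. If it does not accept the integer vector $t$ and its counter is bounded on $t$, then Lemma 3 with a large $K$ gives a safe valuation.

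For the second statement, let $y$ idle with a parametric period $N$ instead of $1$, and replace the check $s_{2m}<1$ by $s_{2m}<N$. Implement each period $p_1$ as a period $p_2$ followed by a period of length $2$. Up to rescaling time by $N$, the first claim of Lemma 3 holds for all real values of the two parameters $N$ and $p_2$. The valuations in its second claim become the integers $N$ and $b-1$. ∎

## 4 Decidability for Two Clocks and One Parameter

Let $A$ have two clocks $x,y$ and one parameter $p$. For $p=0$ it is an ordinary timed automaton, whose emptiness is decidable [1]. We therefore assume $p>0$.

We shall show that, apart from a bounded number of jumps, the difference of the clocks can be taken to move along an orbit of a circle rotation. Such movements can be analysed by a finite automaton reading the continued fraction of $p$.

*Codes.* Starting from $(a,b)=(p,1)$, write $\mathsf L$ and pass to $(a,b-a)$ if $a<b$. Write $\mathsf R$ and pass to $(a-b,b)$ if $a>b$. Stop if $a=b$. The resulting word is the *code* of $p$, which is its path in the Stern–Brocot tree.

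Finite words correspond bijectively to positive rationals, and the integer $n$ has code $\mathsf R^{n-1}$. Infinite words containing both letters infinitely often correspond bijectively to positive irrationals.

Put $\alpha=p/(1+p)\in(0,1)$ and give $\alpha$ the code of $p$. If a finite word $w$ codes $p=a/b$ in lowest terms, write $\alpha_w=a/N$, where $N=a+b$. We use two standard properties of the tree [10, Section 4.5].

- The numbers $\alpha$ whose code has prefix $w$ form an open interval $I_w$. It contains $\alpha_w$ and no fraction with denominator less than $N$.
- Along the prefixes $w$ of the code of an irrational $\alpha$, we have $\alpha_w\to\alpha$ and $N\to\infty$.

We divide all durations by $1+p$. The bound $p$ becomes $\alpha$, and a constant $c$ becomes $c-c\alpha$. All bounds are now *terms*, that is, expressions $k\alpha+l$ with $k,l\in\mathbb Z$.

*Difference systems.* A *difference system* has a finite set $Q$ of states, an initial state $q_0$, some final states, and a real register that starts at $0$. A transition $(q,\varphi,q')$ may change the register from $d$ to any $d'$ satisfying $\varphi(d,d')$. The formula $\varphi$ is a conjunction of constraints $u-u'\bowtie e$, where $u,u'\in\{0,d,d'\}$ and $e$ is a term.

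**Lemma 4.** *One can compute an integer $B$ and a difference system, all of whose transitions include $-B\le d'\le B$, such that for every $\alpha\in(0,1)$ the system can reach a final state iff the language of $A$ is nonempty.*

*Proof.* Let $B$ exceed $1$ and all constants of $A$. Then $B$ exceeds all rescaled bounds. Reset a clock whenever it reaches $B$, and remember until its next original reset that its true value is at least $B$. This information decides all original constraints on that clock. Add $x\le B\wedge y\le B$ to every guard.

Split each transition that resets both clocks into a reset of $x$ followed by a reset of $y$ guarded by $x=0$. We may also assume that there is a single accepting location, which is not initial and is entered only by resetting transitions.

A *step* is a possibly empty path of non-resetting transitions with no repeated location, followed by one resetting transition. There are finitely many steps. Every accepting run can be shortened to a sequence of steps, since a cycle without resets can be replaced by waiting.

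Let $\theta_x,\theta_y$ be the last reset times before a step, and put $d=\theta_y-\theta_x$. The step can be executed at times $t_1\le\dots\le t_n$ iff $t_1\ge\theta_x$, $t_1\ge\theta_y$, and its guards hold. All these conditions are difference constraints bounded by terms. Fourier–Motzkin elimination of $t_1,\dots,t_{n-1}$ leaves constraints of the same kind on $\theta_x,\theta_y,t_n$.

If the step resets $y$, then $t_n-\theta_x=d'$ and $t_n-\theta_y=d'-d$. If it resets $x$, then $t_n-\theta_y=-d'$ and $t_n-\theta_x=d-d'$. In both cases we obtain a transition of the required form. The bound $|d'|\le B$ holds because both clocks are at most $B$. ∎

*Bounding the number of jumps.* Let $E$ consist of $0$ and of $\pm e$ for all terms $e$ in the system. We define a graph $H_\alpha$ with vertices

$$(q,g,s),\qquad q\in Q,\quad g\in(\mathbb Z\alpha+\mathbb Z)\cap[-B,B],\quad s\in\{-1,0,1\}.$$

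There is an edge $(q,g,s)\to(q',g',s')$ if there are a transition $(q,\varphi,q')$ and reals $r,r'$ of signs $s,s'$ such that $\varphi(g+\varepsilon r,g'+\varepsilon r')$ holds for all sufficiently small $\varepsilon>0$. This condition depends on $g,g',\alpha$ only through the signs of

$$e,\qquad g-e,\qquad g'-e,\qquad g'-g-e\qquad(e\in E).\tag{1}$$

An edge is *short* if $g'-g$ is the value of a term in $E$, and is a *jump* otherwise. A path is *accepting* if it leads from $(q_0,0,0)$ to a vertex with a final state. A *witness* is an accepting path with at most $K=3|Q||E|$ jumps.

**Lemma 5.** *For every $\alpha\in(0,1)$ the following are equivalent: (i) the language of $A$ is nonempty; (ii) $H_\alpha$ has a witness; (iii) $H_\alpha$ has an accepting path.*

*Proof.* Clearly (ii) implies (iii).

Assume (iii). The pair $(r,r')$ of an edge may be multiplied by any positive number. Proceeding along the path, we can therefore make the pairs of consecutive edges agree at their common vertex. One sufficiently small $\varepsilon$ then gives a run of the difference system, which proves (i).

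Assume (i), and fix an accepting sequence of transitions with register values $d=(d_0,\dots,d_n)$. Relax all its strict constraints to non-strict ones. Together with $d_0=0$, they define a nonempty bounded polytope. Let $g=(g_0,\dots,g_n)$ be a vertex of it. For $0<\varepsilon\le1$, the point $g+\varepsilon(d-g)$ satisfies the original constraints.

Cut $0,\dots,n$ into blocks wherever $g_{i+1}-g_i$ is not the value of a term in $E$. Call $g_i$ an *anchor* if it is the value of a term in $E$. Every block contains an anchor. Otherwise the block does not contain the index $0$, and every tight constraint involving its entries is a difference of two entries of the block. The block could then be shifted slightly in either direction within the polytope, which is impossible at a vertex.

It follows that all $g_i$ lie in $\mathbb Z\alpha+\mathbb Z$. So the triples $(q_i,g_i,\operatorname{sgn}(d_i-g_i))$ form an accepting path, and every maximal segment of it without jumps contains a vertex with an anchor. If such a vertex occurs twice, delete the part of the path between the two occurrences. This preserves the property just stated. There are at most $K$ vertices with an anchor, so eventually at most $K$ segments remain. ∎

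*Rotation words.* Let $w$ be finite and $\alpha_w=a/N$. The *Christoffel word* $C_w\in\{0,1\}^N$ has positions $0,\dots,N-1$. Position $i$ has *height* $h(i)=ia\bmod N$, and carries the letter $1$ iff $h(i)+a\ge N$.

Short edges will be described by the order of positions, and jumps by the order of heights. We use monadic second-order logic (MSO) on words and its effective equivalence with finite automata [18].

**Lemma 6.** *Let $\psi(i_1,\dots,i_n)$ be an MSO formula over binary words, and let $\preceq$ be a total preorder on $\{1,\dots,n\}$. Consider the words $w$ for which $C_w$ has positions $i_1,\dots,i_n$ that satisfy $\psi$ and*

$$h(i_j)\le h(i_k)\iff j\preceq k\qquad\text{for all }j,k.$$

*These words form an effectively regular language.*

*Proof.* Let $w=\sigma w'$ code $a/b$, where $\sigma$ is a letter. Put $N'=\max(a,b)$, which is the length of $C_{w'}$. The heights of $C_w$ form the orbit of $0$ under the map that sends $h<b$ to $h+a$, reading $0$, and sends $h\ge b$ to $h-b$, reading $1$. Follow this map from $h<N'$ until it is below $N'$ again.

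- If $\sigma=\mathsf L$, then $h<b-a$ returns as $h+a$, reading $0$, while $h\ge b-a$ returns as $h-(b-a)$, reading $01$.
- If $\sigma=\mathsf R$, then $h<b$ returns as $h+(a-b)$, reading $01$, while $h\ge b$ returns as $h-b$, reading $1$.

The return map is the map associated with $w'$. Hence $C_w=\mu_\sigma(C_{w'})$, where

$$\mu_{\mathsf L}:\ 0\mapsto0,\ 1\mapsto01,\qquad\mu_{\mathsf R}:\ 0\mapsto01,\ 1\mapsto1.$$

In the image of a letter of height $h$, the first letter has height $h<N'$. The second letter, if there is one, has height $h+a\ge N'$. A position of $C_w$ is thus given by a bit, choosing the first or second letter, together with a position of $C_{w'}$. Heights in $C_w$ are ordered first by the bit and then by the height in $C_{w'}$. For the empty code, the word is $01$, with heights $0,1$.

Represent $i_1,\dots,i_n$ by marks, using the alphabet $\Gamma=\{0,1\}\times2^{\{1,\dots,n\}}$. For $\beta\in\{0,1\}^n$, let $f_{\sigma,\beta}:\Gamma^*\to\Gamma^*$ be the morphism that applies $\mu_\sigma$ and passes mark $j$ to the letter selected by $\beta(j)$. The mark is dropped if that letter does not exist.

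For $w=\sigma_1\cdots\sigma_m$, every marking of $C_w$ that uses each mark exactly once has the form

$$f_{\sigma_1,\beta_1}\circ\dots\circ f_{\sigma_m,\beta_m}(u),$$

where $u$ is such a marking of $01$. The heights of the marks are ordered like the sequences $(\beta_1(j),\dots,\beta_m(j),\text{position of }j\text{ in }u)$ in the lexicographic order.

Take a morphism $\pi$ from $\Gamma^*$ to a finite monoid that recognises the words using each mark exactly once and satisfying $\psi$. A nondeterministic automaton reads $w$ and guesses $\beta_1,\beta_2,\dots$. After $t$ letters it stores the morphism $\pi\circ f_{\sigma_1,\beta_1}\circ\dots\circ f_{\sigma_t,\beta_t}$ and the lexicographic comparisons so far. Both range over finite sets. It accepts if some $u$ has an accepting image under the stored morphism and completes the comparisons to $\preceq$. ∎

The *position* of a number $g\in\frac1N\mathbb Z$, and of a vertex $(q,g,s)$ of $H_{\alpha_w}$, is the unique $i$ with $\mathit{fr}(g)=h(i)/N$. Let $D\ge1$ bound $|k|$ for all terms $k\alpha+l$ in $E$. A path *leaves a gap* if some position $\kappa$ has cyclic distance greater than $D$ from the positions of all its vertices. Define

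$$W=\{w: H_{\alpha_w}\text{ has a witness}\},\qquad W'=\{w:H_{\alpha_w}\text{ has a witness that leaves a gap}\}.$$

**Lemma 7.** *The languages $W$ and $W'$ are effectively regular.*

*Proof.* A vertex is determined by its position and its *label* $(q,\lfloor g\rfloor,s)$. The labels range over a finite set independent of $w$.

Adding $\alpha_w$ to $g$ moves its position $i$ to the cyclic successor, and adds the letter at $i$ to $\lfloor g\rfloor$. Furthermore, $g<0$ iff $\lfloor g\rfloor<0$, and $g=0$ iff $\lfloor g\rfloor=0$ and $i=0$. So for each fixed term $e$, the position, integer part and sign of $g+e$ are MSO-definable in $C_w$ from the position and integer part of $g$. The formulas do not depend on $w$. Taking $g=0$ defines the sign of any fixed term.

On a short edge we have $g'=g+e_0$ for some $e_0\in E$, so $g'-g-e$ is the fixed term $e_0-e$. All signs in (1) are then definable. Hence, for each pair of labels, the short edges are MSO-definable. So is reachability along short edges, using one set variable per label. The same holds for paths that stay at cyclic distance greater than $D$ from a free variable $\kappa$.

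For an arbitrary edge from $g$ to $g'$, introduce variables for the positions of $g$, $g'$ and all $g+e$ with $e\in E$. The sign of $g'-(g+e)$ is determined by the two integer parts and the order of the two heights. The other signs in (1) are definable as before.

A witness consists of at most $K$ arbitrary edges connected by paths of short edges. Split into finitely many cases according to the number of these edges, the labels and integer parts involved, and the order of the heights of all position variables. Each case, with or without $\kappa$, has the form treated in Lemma 6. ∎

By Lemma 5, the language $W$ accounts for all rational values of $p$. The gap allows us to pass to irrational values.

**Lemma 8.** *For irrational $\alpha$, the language of $A$ is nonempty iff some prefix of the code of $\alpha$ belongs to $W'$.*

*Proof.* Suppose that $w\in W'$ is such a prefix, so $\alpha\in I_w$. Take a witness in $H_{\alpha_w}$ that leaves a gap at $\kappa$. The position of each of its vertices is congruent modulo $N$ to a unique integer $n$ with

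$$\kappa-N+D<n<\kappa-D.$$

The initial vertex has $n=0$. Write the number $g$ of each vertex as $n\alpha_w+l$ with $l\in\mathbb Z$, and replace it by $n\alpha+l$.

Along the path, every quantity in (1) is now a term whose coefficient of $\alpha$ has absolute value less than $N$. Such a term is constant or has no zero in $I_w$. It therefore has the same sign at $\alpha$ as at $\alpha_w$. Since $\pm B\in E$, the new numbers also lie in $[-B,B]$. We obtain an accepting path in $H_\alpha$, and Lemma 5 applies.

Conversely, take a witness in $H_\alpha$ and write each of its numbers as $n\alpha+l$. The quantities (1) along it are finitely many terms. A term that vanishes at the irrational $\alpha$ is identically zero. So for every sufficiently long prefix $w$, replacing $\alpha$ by $\alpha_w$ preserves all their signs. This gives a witness in $H_{\alpha_w}$ with the same short edges and with positions $n\bmod N$. Once $N$ is large, it leaves a gap at $\lfloor N/2\rfloor$. ∎

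**Theorem 3.** *From a PTA with two clocks and one parameter $p$ one can compute regular languages $W,W'\subseteq\{\mathsf L,\mathsf R\}^*$ with the following properties.*

- *For rational $p>0$, the timed language is nonempty iff the code of $p$ is in $W$.*
- *For irrational $p>0$, it is nonempty iff the code of $p$ has a prefix in $W'$.*

*Reachability and safety are decidable, whether $p$ ranges over $\mathbb N_0$, $\mathbb Q_{\ge0}$ or $\mathbb R_{\ge0}$.*

*Proof.* The description follows from Lemmas 5, 7 and 8. The value $p=0$ is checked separately. For positive rationals, test $W$ or its complement for nonemptiness. For positive integers, first intersect with $\mathsf R^*$.

For irrationals, intersect $W'\{\mathsf L,\mathsf R\}^\omega$ or its complement with the set of words containing both letters infinitely often. These languages are effectively $\omega$-regular, so their emptiness is decidable [18]. ∎

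A nonempty $\omega$-regular language contains an ultimately periodic word. Hence, if a safe real value exists, one can compute a safe value that is rational or a quadratic irrational.

## 5 Classification for Mixed Parameters

With one parametric clock, the integer parts of all parameters can be bounded, even when dense parameters are present.

**Lemma 9.** *For a PTA $A$ with one parametric clock, one can compute a bound $B'$ with the following property. For every valuation $\gamma$ there is a valuation $\gamma'$, with the same fractional parts and all values at most $B'$, such that $L_\gamma(A)=\emptyset$ iff $L_{\gamma'}(A)=\emptyset$.*

*Proof.* Let $x$ be the parametric clock and let $M\in\mathbb N_0$ bound all constants. Consider configurations consisting of a location and the values of the other clocks, where all values above $M$ are identified.

For a set $\Pi$ of parameters, evaluate the constraints on $x$ as though $x$ were above all constants and all parameters in $\Pi$, and below the remaining parameters. Let $\rho_\Pi$ relate two configurations if, under this evaluation, a run segment of duration $1$ that does not reset $x$ leads from the first to the second.

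Let $f$ be an increasing bijection of $\mathbb R$ with $f(0)=0$ and $f(t+1)=f(t)+1$. Apply $f$ to all time stamps of a segment starting at time $0$, including the preceding reset times. This preserves all comparisons of clocks with integers. Membership of a pair of configurations in $\rho_\Pi^n$ therefore depends only on the following finite information:

- the two locations, and which clock values exceed $M$;
- the integer parts of the remaining values;
- the order of $0$ and the fractional parts of these values, taken from both configurations together.

So we can compute a bound $J$, independent of $\Pi$, on the number of distinct powers of $\rho_\Pi$. Every power occurs with an exponent below $J$, and $\rho_\Pi^{n+J!}=\rho_\Pi^n$ for $n\ge J$.

Suppose that an interval $[n,n+T]$, with integers $n>M$ and $T\ge J+J!$, contains no parameter value but lies below some parameter value. Let $\Pi$ be the set of parameters below the interval. Decrease all other parameters by $J!$, which shortens the interval by $J!$. This preserves emptiness in both directions, as we see by considering each part of a run between resets of $x$.

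- A part in which $x$ stays below $n$ is unaffected.
- A part that crosses the interval does so with effect $\rho_\Pi^T=\rho_\Pi^{T-J!}$. It then continues with $x$ and the larger parameters shifted by the same amount.
- A part that ends inside the interval spends some whole time units there, followed by a fraction of a unit. The effect of the whole units can be achieved in fewer than $J$ units, and this fits into either interval.

Repeat the operation as long as possible. At the end, consecutive elements among $M$ and the parameter values above it differ by at most $J+J!+1$. This gives $B'$. ∎

The last ingredient is the continuous-time counterpart of the one-parameter decidability theorem of [8]. We need it for safety as well, so we include a proof in Appendix A.

**Lemma 10.** *For a PTA with two parametric clocks, any number of other clocks and one integer parameter, the set of parameter values with nonempty language is effectively ultimately periodic.*

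**Theorem 4.** *Let $1\le k\le c$ and $i+r\ge1$. Consider continuous-time PTA with at most $c$ clocks, at most $k$ parametric clocks, at most $i$ integer parameters and at most $r$ dense parameters. Reachability and safety are both decidable in the following cases:*

1. *$c=1$;*
2. *$r=0$, and either $k=1$ or $(k,i)=(2,1)$;*
3. *$r=1$ and $c=2$, and either $k=1$ or $i=0$.*

*In every other case, that is, whenever $(k,i+r)$ or $(c,r)$ is hard, both are undecidable.*

*Proof.* With one clock, emptiness depends only on the relative order of $0$, the constants and the parameters. There are finitely many such orders. Mixed integer linear programming decides which of them are realisable and supplies a rational valuation for each, to which [1] applies.

For $k=1$, Lemma 9 reduces both problems to finitely many instances in which the integer parameters are replaced by constants. If $r=0$, these instances are ordinary timed automata, and we recover the decidability theorem of [6]. If $r=1$ and $c=2$, Theorem 3 applies to them. The remaining decidable cases are Lemma 10 and Theorem 3 itself.

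Every other class satisfies one of the following conditions.

- $c\ge3$ and $r\ge1$. This is Theorem 1.
- $c\ge2$ and $r\ge2$, or else $k\ge2$ and $i+r\ge2$. This is Theorem 2.
- $k\ge3$ and $i\ge1$. Here [6, Theorem 1] states that both problems are undecidable with three parametric clocks, no other clocks and one integer parameter. ∎

## 6 Conclusion

We have determined the decidability of reachability and safety in continuous time for every combination of the numbers of clocks, parametric clocks, integer parameters and dense parameters. With integer parameters, nonparametric clocks do not affect decidability. With dense parameters, they count as much as parametric ones. In particular, once a nonparametric clock is present, the decidability theorem of [6] tolerates dense parameters in exactly one situation: one dense parameter and one nonparametric clock.

We have not determined the complexity of the problems in Theorem 3, and have made no attempt to optimise the procedure. Our undecidability proofs rely on equality guards, so they also leave open the corresponding classification for automata with only strict guards.

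## A Appendix: Proof of Lemma 10

The value $p=0$ is checked separately, so let $p\ge1$. Let $x,y$ be the parametric clocks and let $M$ bound all constants.

At time $t$, let $\theta_u$ be the last reset time of clock $u$, and put $n_u=\lfloor t\rfloor-\lfloor\theta_u\rfloor$. The value of $u$ is $n_u+\mathit{fr}(t)-\mathit{fr}(\theta_u)$. Its comparison with an integer $e$ is determined by comparing $n_u$ with $e$ and, if they are equal, comparing the two fractional parts. As in the region construction [1], the location, the numbers $n_u$, and the order of $0$, $\mathit{fr}(t)$ and the $\mathit{fr}(\theta_u)$ define a time-abstract bisimulation.

Store the following in a finite control: the location, this order, every $\min(n_u,M+1)$, and $\min(2,\lfloor n_u/p\rfloor)$ for $u\in\{x,y\}$. What remains is an automaton, independent of $p$, with two counters

$$X=n_x\bmod p,\qquad Y=n_y\bmod p.$$

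A transition may test a counter for zero, reset one counter, or increment both modulo $p$. The stored quotients are updated by zero tests after each increment.

Call a configuration a *boundary configuration* if $X=0$ or $Y=0$. We may assume that accepting runs end in one. Represent $(X,0)$ by the point $z=X$ of $\{0,\dots,p\}$, and represent $(0,Y)$ with $Y>0$ by $z=p-Y$. A finite label records the control state and which of the two cases applies.

Strictly between consecutive boundary configurations, no counter is reset and both are nonzero. Once the first and last transitions are fixed, the numbers of increments that the control permits are the word lengths of a unary finite automaton. They form a computable ultimately periodic set $S$. From $(X,0)$ with point $z$, after at least one increment, the next boundary point $z'$ arises in one of four ways:

- $Y$ is reset: $z<z'<p$ and $z'-z\in S$.
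- $X$ is reset: $z<z'<p$ and $p-z'\in S$.
- $X$ alone wraps around: $0<z=z'$ and $p-z'\in S$.
- Both wrap around: $z=z'=0$ and $p\in S$.

The moves from $(0,Y)$ with $Y>0$ are the mirror images of the first three under $z\mapsto p-z$. Moves without an increment keep $z$ or set it to $0$.

All these relations are MSO-definable in $(\{0,\dots,p\},<)$, uniformly in $p$, and hence so is the existence of an accepting run. An MSO sentence over finite linear orders defines an effectively regular unary language [18]. The set of accepting values of $p$ is therefore effectively ultimately periodic. ∎
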